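\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\fu}{f^+}
\newcommand{\fl}{f^-}
\newcommand{\fm}{f^{\mathrm{mon}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{On the upper threshold in Avoider--Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the strict $(1:b)$ Avoider--Enforcer $H$-game, Avoider claims one edge of $K_n$ per round, Enforcer claims $b$, and Avoider tries to finish without a copy of $H$. The \emph{upper threshold} $\fu_H(n)$ is the largest $b$ for which Enforcer wins. Bednarska-Bzd\k{e}ga, Ben-Eliezer, Gishboliner and Tran separated it from the lower threshold for trees and unicyclic graphs, and made two conjectures about its order of magnitude.

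We determine this order for almost all $n$, for every unicyclic graph and for a class of graphs that contains all cliques and all other edge-transitive graphs. The exponent is $1/\min_e m(H-e)$, where $m$ denotes the maximum density. We also disprove both conjectures. Already for the triangle, $\fu_H(n)/n^{3/2}$ is arbitrarily small on sets of positive density, and for a tree on eight vertices even the conjectured exponent is wrong. Our strategy also gives the order of the monotone threshold of every edge-transitive graph.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{positional game} two players take turns claiming elements of a finite board, and the outcome depends on the sets they collect; see the books \cite{Beck,book}. This paper concerns \emph{Avoider--Enforcer} games, in which the first player tries to keep a given structure out of her collection. We describe the problem and the earlier work, and then state our results.

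\subsection{The last move}
In the \emph{strict} $(1:b)$ Avoider--Enforcer $H$-game the board is $E(K_n)$. In every round Avoider claims exactly one free edge, and then Enforcer claims exactly $b$ free edges, or all of them if fewer remain. Enforcer wins if Avoider's final graph contains $H$. In the \emph{monotone} game \cite{HKSS} the word ``exactly'' is replaced by ``at least''.

Put $q=b+1$, and define $r=r(n,q)$ by
\[
1\le r\le q,\qquad r\equiv\tbinom n2\pmod q .
\]
In the strict game Avoider makes her last move among exactly $r$ free edges. A small $r$ helps Enforcer, and so the winner may change many times as $b$ grows. Hefetz, Krivelevich and Szab\'o \cite{HKS} therefore introduced two thresholds. The \emph{lower threshold} $\fl_H(n)$ is the largest $b_0$ such that Enforcer wins for all $b\le b_0$. The \emph{upper threshold} $\fu_H(n)$ is the largest $b$ for which he wins. The monotone game has a single threshold $\fm_H(n)$.

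\subsection{Thresholds of the $H$-game}
Let $H$ be a fixed graph with at least two edges and no isolated vertices. We use the parameters
\begin{gather*}
m(H)=\max_{F\subseteq H}\frac{e(F)}{v(F)},\qquad m'(H)=\max_{F\subseteq H}\frac{e(F)-1}{v(F)},\\
m^-(H)=\min_{e\in E(H)}m(H-e),\qquad m^+(H)=\max_{e\in E(H)}m(H-e),
\end{gather*}
where $F$ ranges over subgraphs with at least one edge. Note that $m'(H)\le m^-(H)\le m^+(H)$ and $m^-(H)\ge 1/2$.

Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS} conjectured that $\fl_H=o(\fu_H)$ for connected $H$. They also proved $\fm_{K_3}(n)=\Theta(n^{3/2})$. Grzesik et al.\ \cite{stars} found the order of all three thresholds for stars, and Bednarska-Bzd\k{e}ga \cite{B} showed that $\fu_H(n)$ and $\fm_H(n)$ are $O(n^{1/m'(H)})$.

The closest work to ours is that of Bednarska-Bzd\k{e}ga, Ben-Eliezer, Gishboliner and Tran \cite{BBGT}. They proved $\fl_H(n)=O(n^{1/m(H)})$, with a matching lower bound when $m(H)\le1$. They then verified the separation conjecture for trees and unicyclic graphs (connected graphs with exactly one cycle) by bounding $\fu_H$ from below. For a unicyclic graph on $h$ vertices their bound is $\Omega(n^{(h+2)/(h+1)})$, and it improves to $\Omega(n^{h/(h-1)})$ along a sparse sequence of $n$. They proposed the following \cite[Conjectures 6.2 and 6.3]{BBGT}, noting that the first statement is open even for the triangle:
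\begin{align}
\fu_H(n)&=\Theta\big(n^{v(H)/(v(H)-1)}\big)&&\text{if $H$ is unicyclic},\label{conjA}\\
\fu_H(n)&=\Theta\big(\max_{e\in E(H)}\fl_{H-e}(n)\big)&&\text{if $e(H)\ge3$}.\label{conjB}
\end{align}

\subsection{Our contributions}
Our lower bounds involve the following notion. For $S\subseteq V(H)$ let $e(S)$ be the number of edges of $H$ inside $S$.

\begin{defn}
For $\rho>0$ put $\ex_\rho(S)=e(S)-\rho|S|$. We call $H$ \emph{$\rho$-nested} if
\[
\ex_\rho(S\cap S')\ge\min\{\ex_\rho(S),\ex_\rho(S')\}
\]
whenever the right-hand side is positive. We call $H$ \emph{nested} if it is $m^-(H)$-nested.
\end{defn}

Every $H$ is $m^+(H)$-nested, since for this $\rho$ only $V(H)$ can have positive $\ex_\rho$. So $H$ is nested whenever $m(H-e)$ does not depend on $e$. This covers all edge-transitive graphs. It also covers every connected bridgeless regular graph, because there $e(S)/|S|<(e(H)-1)/v(H)$ for all non-empty $S\ne V(H)$. More generally, $H$ is nested if the sets with positive $\ex_{m^-(H)}$ form a chain.

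Our first main result gives the order of the upper threshold for almost all $n$.

\begin{theorem}\label{main}
Let $H$ be a graph with at least two edges, and let $\eps>0$.
\begin{enumerate}[{\rm (i)}]
\item $\fu_H(n)=O(n^{1/m^-(H)})$.
\item If $H$ is nested or unicyclic, then there is $c>0$ such that $\fu_H(n)\ge cn^{1/m^-(H)}$ for all $n$ outside a set of upper density at most $\eps$.
\item For arbitrary $H$, the conclusion of {\rm (ii)} holds with $m^+(H)$ in place of $m^-(H)$.
\end{enumerate}
\end{theorem}

Thus the typical order of $\fu_H(n)$ is $n^{h/(h-1)}$ for a unicyclic graph on $h$ vertices, and $n^{h/(\binom h2-1)}$ for $K_h$. For these graphs $m'(H)=m^-(H)$, so the next theorem shows that the form of (ii) is best possible. The exceptional set cannot be removed, and $c$ must tend to zero with $\eps$.

\begin{theorem}\label{exceptional}
Suppose that $m'(H)>1/2$ and $m'(H)\ne1$. For every $c>0$, the set of $n$ with $\fu_H(n)<cn^{1/m'(H)}$ has positive lower density.
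\end{theorem}

In particular, \eqref{conjA} is false for every unicyclic graph, and hence so is \eqref{conjB}. This failure is arithmetic. Conjecture \eqref{conjB} also fails for a reason inherent in the game, and some hypothesis on $H$ is necessary in Theorem~\ref{main}(ii).

\begin{theorem}\label{tree}
Let $H$ be the tree obtained from two disjoint copies of $K_{1,3}$ by joining a leaf of one to a leaf of the other. Then $\fu_H(n)=O(n^{5/4})$, although $m^-(H)=3/4$.
\end{theorem}

For this tree the right-hand side of \eqref{conjB} is $\Theta(n^{4/3})$, by \cite[Theorems 1.1 and 1.2]{BBGT}.

Theorems \ref{main} and \ref{exceptional} rest on the following criterion. For nested $H$ it decides the winner for every $n$ and every bias, up to the constant $C$.

\begin{theorem}\label{winner}
For every $H$ with at least two edges there is $C\ge1$ such that the following holds in the strict game with $q=b+1$ and $r=r(n,q)$. Here $F$ denotes a subgraph of $H$ with at least one edge.
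\begin{enumerate}[{\rm (i)}]
\item Avoider wins if $q\ge Cn^{1/m^-(H)}$, or if $rq^{e(F)-1}\ge Cn^{v(F)}$ for some $F$.
\item If $H$ is $\rho$-nested, then Enforcer wins if $Cq\le n^{1/\rho}$ and $Crq^{e(F)-1}\le n^{v(F)}$ for all $F$.
\end{enumerate}
\end{theorem}

In the monotone game there is no arithmetic obstruction, and we obtain bounds for all $n$.

\begin{theorem}\label{monotone}
For every $H$ with at least two edges,
\[
\fm_H(n)=\Omega(n^{1/m^+(H)})\quad\text{and}\quad \fm_H(n)=O(n^{1/m^-(H)}).
\]
In particular, $\fm_{K_h}(n)=\Theta\big(n^{h/(\binom h2-1)}\big)$ for every $h\ge3$.
\end{theorem}

Like Nenadov's strategy for Waiter--Client games \cite{Nenadov}, Enforcer's strategy builds many copies of $H$ edge by edge while limiting their overlaps. Our setting adds two difficulties. Avoider chooses the order in which the edges are built, and Enforcer must claim exactly $b$ edges without leaving her a harmless move. The second difficulty can decide the outcome of a strict game \cite{FKN}. We overcome it using Kneser's theorem and small ``traps'', which play the part of the remainder-bin in \cite{BBGT}.

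\subsection{Organisation}
Section~\ref{prelim} contains notation and two simple facts. In Section~\ref{short} we prove Theorems \ref{winner}(i) and \ref{tree}, and derive Theorems \ref{main} and \ref{exceptional} from Theorem~\ref{winner}. Enforcer's strategy, which gives Theorems \ref{winner}(ii) and \ref{monotone}, is the subject of Section~\ref{enforcer}. Section~\ref{conclusion} discusses what remains open. The number theoretic lemmata are proved in the appendix.

\section{Preliminaries}\label{prelim}

From now on $H$ has vertex set $V=\{1,\dots,h\}$ and $k\ge2$ edges, which we regard as subsets of $V$. Avoider's current graph is $G_A$.

It is convenient to replace the strict game by the \emph{offer game}. It has a \emph{pool} of edges, initially $E(K_n)$. In each round Enforcer offers a non-empty subset $Z$ of the pool with $|Z|\equiv r\pmod q$. Avoider picks some $x\in Z$ and adds it to $G_A$, and the pool becomes $Z\setminus\{x\}$. Enforcer wins as soon as $G_A$ contains $H$.

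\begin{fact}\label{offer}
If Enforcer wins the offer game, then he wins the strict game.
\end{fact}

\begin{proof}
Before each move of Avoider the number of free edges is $r$ modulo $q$. Enforcer ensures that at this time the current offer $Z$ consists of free edges. Suppose Avoider claims $x$. Let $Z'$ be the next offer if $x\in Z$, and let $Z'=Z$ otherwise. Before her move, the number of free edges outside $Z'$ was a multiple of $q$, and it was positive because $x\notin Z'$. So Enforcer can claim $b$ edges outside $Z'$. Offers are non-empty, so the strict game cannot end before he wins the offer game.
\end{proof}

\begin{fact}\label{kneser}
Let $R=10k$, and let $A_1,\dots,A_R\subseteq\mathbb Z_q$ have at least $q/(5k)$ elements each. For every $t$ there is $0\le u<R$ with $t+u\in A_1+\dots+A_R$.
\end{fact}

\begin{proof}
Let $G$ be the stabiliser of the sum. Kneser's theorem \cite{Kneser} states that $|A_1+\dots+A_R|\ge\sum_i|A_i|-(R-1)|G|$. Hence $|G|\ge q/(R-1)$, and the sum contains a coset of a subgroup of index less than $R$.
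\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{exceptional}, \ref{tree} and \ref{winner}(i)}\label{short}

\subsection{Proof of Theorem \ref{winner}(i)}
We use a weighted form of the potential argument of \cite{B}.

\begin{lemma}\label{potential}
Let $\mathcal F$ be a finite list of graphs with at most $k$ edges each, and let $a_F>0$ for $F\in\mathcal F$. Under either set of rules, Avoider can ensure that before each of her moves
\[
\sum_{F\in\mathcal F}a_F\cdot\#\{\text{copies of $F$ in }G_A\}\le\sum_{F\in\mathcal F}a_F\,n^{v(F)}(q/k)^{-e(F)}.
\]
\end{lemma}

\begin{proof}
Give a copy of $F$ with $u$ free edges and no edge of Enforcer the weight $a_F(1+b/k)^{-u}$. The initial total weight is at most the right-hand side. The weight of a free edge is the total weight of the copies containing it. Avoider claims a free edge of least weight $w$. This raises the total by $wb/k$, and lowers the weight of no other free edge. If she has to move again, then Enforcer has claimed at least $b$ edges of weight at least $w$. This lowers the total by at least $wb/k$.
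\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{winner}(i)}]
Suppose that $q\ge Cn^{1/m^-(H)}$ with $C>k^2$. For each $e\in E(H)$ choose $F_e\subseteq H-e$ with $e(F_e)/v(F_e)\ge m^-(H)$. Apply Lemma~\ref{potential} to these graphs, with all weights equal to $1$. The right-hand side is less than $1$. So $G_A$ contains no $H-e$ before Avoider's last move, and she wins. This works in the monotone game as well.

Now suppose that $rq^{e(F)-1}\ge Cn^{v(F)}$. Since $r\le\binom n2$, we have $e(F)\ge2$. Give $F$ the weight $1$, and give each spanning subgraph $F-e$ the weight $h^2/r$. The right-hand side is at most $(1+h^2)k^k/C$, which is less than $1$ for large $C$. So before her last move Avoider has no copy of $F$, and fewer than $r$ edges would complete one. She has $r$ edges to choose from, so she avoids $F$.
\end{proof}

\subsection{Deriving Theorems \ref{main} and \ref{exceptional} from Theorem \ref{winner}}
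We need two lemmata, which are proved in the appendix. In both of them $\alpha\in(0,2)\setminus\{1\}$.

\begin{lemma}\label{smallrem}
For every $\eps>0$ there is $K$ such that the following holds for every $c>0$. For all $n$ outside a set of upper density at most $\eps$, there is an odd $q$ with $cn^\alpha/K\le q\le cn^\alpha$ and $r(n,q)\le K$.
\end{lemma}

\begin{lemma}\label{bigrem}
For every $K\ge1$, the set of $n$ such that $r(n,q)>K$ for all $q\in[n^\alpha/K,Kn^\alpha]$ has positive lower density.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Part (i) follows from Theorem~\ref{winner}(i). Next suppose that $H$ is $\rho$-nested, where $\rho\in\{m^-(H),m^+(H)\}$, and put $\alpha=1/\rho\le2$. Since $m'(H)\le\rho$, for $q\le n^\alpha$ we have
\begin{equation}\label{ratio}
n^{v(F)}/q^{e(F)-1}\ge(n^\alpha/q)^{e(F)-1}\quad\text{for all }F\subseteq H.
\end{equation}
When $e(F)=1$, the left-hand side is at least $n^2\ge n^\alpha$. So by Theorem~\ref{winner}(ii), Enforcer wins whenever $Cqr\le n^\alpha$. If $\alpha\notin\{1,2\}$, we conclude by Lemma~\ref{smallrem} with $c=1/(CK)$.

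If $\alpha\in\{1,2\}$, the bound holds for all large $n$. Fix a large integer $D$. For $\alpha=1$ choose $2\le j\le2D+1$ with $2D\mid n-j$, and put $q=(n-j)/(2D)$. We use the identity
\begin{equation}\label{identity}
\tbinom n2-\tbinom j2=(n-j)(n+j-1)/2,
\end{equation}
as in \cite{BBGT}. It gives $r\le3D^2$. The left-hand side of \eqref{ratio} is at least $D^3$ if $e(F)\ge4$, and at least $n$ otherwise. For $\alpha=2$ take $q=\lfloor(\binom n2-1)/D\rfloor$, so that $r\le D$. Now the left-hand side of \eqref{ratio} is at least $D^2$ if $e(F)\ge3$, and at least $n$ otherwise. In both cases Theorem~\ref{winner}(ii) applies.

Finally, let $H$ be unicyclic, so that $\alpha=1/m^-(H)=h/(h-1)$. By \cite[Theorem 1.3 and Fact 2.1]{BBGT} there is $\gamma>0$ such that Enforcer wins whenever $q$ is odd, $8hn\le q\le\gamma n^\alpha$ and $r\le\gamma^{h-1}n^h/q^{h-1}$. Apply Lemma~\ref{smallrem} with $c=\gamma/K$.
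\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{exceptional}}]
We may assume that $c\le1$. Put $\alpha=1/m'(H)$, and let $F$ attain $m'(H)$. Then $n^{v(F)}/q^{e(F)-1}=(n^\alpha/q)^{e(F)-1}$. Let $K=Cc^{-k}$, and let $n$ belong to the set given by Lemma~\ref{bigrem}. If $cn^\alpha\le q\le Kn^\alpha$, this ratio is at most $c^{-k}<r/C$. If $q>Kn^\alpha$, it is at most $1/C$. By Theorem~\ref{winner}(i), Avoider wins for every $q\ge cn^\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{tree}}

\begin{proof}[\textbf{Proof of Theorem \ref{tree}}]
Let $q\ge Cn^{5/4}$ with $C$ large. By Theorem~\ref{main}(i) we may assume that $q=O(n^{4/3})$. The implicit constants below do not depend on $C$. The game lasts $O(n^2/q)$ rounds, so $G_A$ always has $O(n^2/q)$ non-isolated vertices. Avoider plays in four stages, and continues each of the first three for as long as she can.

\emph{Stage I.} She joins two isolated vertices. Afterwards every free edge meets a non-isolated vertex, so $O(n^3/q^2)$ rounds remain.

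\emph{Stage II.} She joins an isolated vertex to a component with one edge. This creates $O(n^3/q^2)$ components that are paths on three vertices; call them \emph{cherries}. Afterwards every free edge meets a cherry or joins two non-isolated vertices. There are $O(n^4/q^2)$ such edges, so $O(n^4/q^3)$ rounds remain.

\emph{Stage III.} She claims any edge that keeps her maximum degree at most $2$. From the end of this stage on, every free edge has an end of degree at least $2$.

\emph{Stage IV.} She joins an isolated vertex to the centre of a component that is a cherry. A free edge that is not of this form either meets a component that has changed since Stage~II, or joins the centre of a cherry to a non-isolated vertex. The number of such edges is $O(n^5/q^3)<q$. So she can follow this rule in every move except possibly the last, in which she claims an arbitrary edge $uv$.

Before that move, every component of $G_A$ is a $K_{1,3}$ or has maximum degree at most $2$. Hence a copy of $H$ would have to use $uv$. If $uv$ joins the two stars of this copy, then both stars were components, and $u$ and $v$ had degree $1$. This is impossible after Stage~III. If $uv$ plays any other role, then $G_A$ had a component with at least five vertices and a vertex of degree $3$, which is also impossible.
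\end{proof}

\section{Enforcer's strategy}\label{enforcer}

Enforcer maintains a family of partially built copies of $H$. Avoider decides which edge of $H$ is built next, so he has to be ready for every order.

\subsection{The general setup}
A \emph{type} is a sequence $\sigma=(f_1,\dots,f_\ell)$ of distinct edges of $H$, of length $|\sigma|=\ell\le k-1$. We write $\sigma f$ for $\sigma$ followed by $f$. A \emph{schedule} assigns a number $p_\sigma\in(0,1]$ to every non-empty type. Up to a constant, $p_{\sigma f}$ will be the proportion of the copies that survive when $f$ is built after $\sigma$. For $S\subseteq V$ put
\[
\mu_\sigma(S)=n^{|S|}\prod_{i:\,f_i\subseteq S}p_{(f_1,\dots,f_i)},\qquad
\nu_\sigma(S)=\min_{S\subseteq S'\subseteq V}\mu_\sigma(S'),\qquad
N_\sigma=\max_{f\notin\sigma}\nu_\sigma(f).
\]
Since $p_{\sigma f}\le1$, we have
\begin{equation}\label{rec}
\nu_{\sigma f}(S)=\min\{\nu_\sigma(S),\ p_{\sigma f}\,\nu_\sigma(S\cup f)\}.
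\end{equation}
In particular $N_{\sigma f}\le N_\sigma$, and $\nu_{\sigma f}(S)=p_{\sigma f}\nu_\sigma(S)$ whenever $f\subseteq S$. For $C\ge1$, the schedule is \emph{$C$-admissible} if
\begin{enumerate}[(S1)]
\item $C\le p_{\sigma f}\,\nu_\sigma(f)\le N_\sigma/q$ for every type $\sigma f$, and
\item $N_\sigma\ge Cr$ for every type $\sigma$ of length $k-1$.
\end{enumerate}
By (S1) and \eqref{rec}, we then have $\nu_\sigma(\emptyset)=1$ for every type $\sigma$.

\begin{prop}\label{schedule}
There is $C=C(H)$ such that Enforcer wins the offer game whenever a $C$-admissible schedule exists.
\end{prop}

\subsection{Proof of Theorem \ref{winner}(ii)}\label{nestedproof}

\begin{proof}[\textbf{Proof of Theorem \ref{winner}(ii)}]
By Fact~\ref{offer} and Proposition~\ref{schedule}, it suffices to find a $C$-admissible schedule. In this proof $S$ and $S'$ denote sets containing an edge of $H$. Put $Q=n^{1/\rho}\ge Cq$ and
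\[
\phi(S)=n^{|S|}q^{-e(S)}=Q^{-\ex_\rho(S)}(Q/q)^{e(S)}.
\]
By assumption $\phi(S)\ge Cr/q$. If $\phi(S)<C$, then $\ex_\rho(S)>0$. As $H$ is $\rho$-nested, it follows that
\begin{equation}\label{cap}
\phi(S\cap S')\le\max\{\phi(S),\phi(S')\}\quad\text{whenever }\phi(S),\phi(S')<C,
\end{equation}
and that $S\cap S'$ then contains an edge.

Say that $S$ is \emph{built} in $\sigma$ if all its edges belong to $\sigma$. Let $\beta(\sigma)$ be the minimum of $1$ and the numbers $\phi(S)/C$ with $S$ built in $\sigma$. Then $r/q\le\beta(\sigma f)\le\beta(\sigma)\le1$, so we may define
\[
p_{\sigma f}=\frac{\beta(\sigma)}{q\,\beta(\sigma f)}\in[1/q,1].
\]
The key property is the following.
\begin{equation}\label{key}
\text{If $\beta(\sigma f)<\beta(\sigma)$ and $\phi(S)<C\beta(\sigma)$, then $f\subseteq S$.}
\end{equation}
Indeed, let $S'$ attain $\beta(\sigma f)$. By \eqref{cap}, $S\cap S'$ is not built in $\sigma$. It is built in $\sigma f$, so it contains $f$.

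Suppose that $S$ has $u$ edges outside $\sigma=(f_1,\dots,f_\ell)$, and write $\beta_i=\beta(f_1,\dots,f_i)$. Then $\mu_\sigma(S)=q^u\phi(S)\prod_{f_i\subseteq S}\beta_{i-1}/\beta_i$. All factors are at least $1$. By \eqref{key}, the product includes every non-trivial factor with $\beta_{i-1}>\phi(S)/C$. Therefore
\begin{equation}\label{mu}
q^u\min\{C,\phi(S)/\beta(\sigma)\}\le\mu_\sigma(S)\le q^u\phi(S)/\beta(\sigma).
\end{equation}
This gives $\mu_\sigma(S)\ge C$ if $u=0$, and $\mu_\sigma(S)\ge Crq^{u-1}$ if $u\ge1$. Condition (S2) follows. So does the first inequality in (S1), because $p_{\sigma f}\nu_\sigma(f)=\nu_{\sigma f}(f)$.

The second inequality in (S1) is trivial if $\beta(\sigma f)=\beta(\sigma)$. Otherwise let $S'$ attain $\beta(\sigma f)$. Then $f\subseteq S'$, and \eqref{mu} gives $\nu_{\sigma f}(f)\le\mu_{\sigma f}(S')\le C$. Take an edge $g\notin\sigma f$ and any $S\supseteq g$. By \eqref{key}, either $\phi(S)\ge C\beta(\sigma)$, or $S$ contains both $f$ and $g$. In both cases \eqref{mu} yields $\mu_\sigma(S)\ge Cq$. Hence $N_\sigma\ge Cq$, as required.
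\end{proof}

\subsection{Main lemmata and the proof of Proposition \ref{schedule}}
Two tools let Enforcer control the size of his offer. The first handles small corrections.

\begin{defn}
Let $P$ be a subset of the pool. If $G_A$ contains $H$, then $P$ is a \emph{$j$-trap} for every $j\ge0$. Otherwise, $P$ is a $j$-trap if $j\ge1$ and there is a \emph{spare edge} $z\in P$ with the following property: for every $x\in P$, the set $P\setminus\{x,z\}$ is a $(j-1)$-trap once $x$ is added to $G_A$.
\end{defn}

So a pick in a trap is progress for Enforcer, whether or not he offered the spare edge. A $j$-trap is also a $(j+1)$-trap, and it remains a $j$-trap when $G_A$ gains edges elsewhere.

\begin{lemma}\label{traps}
There is $s=s(H)$ such that the edge set of every $K_s$ in the pool is an $s^2$-trap.
\end{lemma}

\begin{proof}
We use a potential of the kind found in \cite{Beck}. For $P\subseteq E(K_s)$, give each copy of $H$ in $K_s$ that lies in $G_A\cup P$ the weight $2^{-u}$, where $u$ is its number of edges in $P$. Let $\Psi$ be the total weight, and let $\psi(x)$ be the weight of the copies containing $x$. Any two edges lie in at most $\Delta=O(s^{h-3})$ common copies.

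We show by induction that $P$ is a $j$-trap if $|P|\le j$ and $\Psi>\Delta j$. If $P=\emptyset$, then $\Psi>0$ means that $G_A$ contains $H$. Otherwise let $z\in P$ minimise $\psi$. Giving $z$ to Avoider does not decrease $\Psi$. Giving her $x\ne z$ and dropping $z$ changes $\Psi$ by at least $\psi(x)-\Delta-\psi(z)\ge-\Delta$. This completes the induction. Initially $\Psi\ge2^{-k}\binom sh$, which exceeds $\Delta s^2$ for large $s$.
\end{proof}

The second tool provides offers of many different sizes. Consider a hypergraph on a set $Y$ whose hyperedges have at most $k$ vertices and carry positive weights; repeated hyperedges are allowed. For $Z\subseteq Y$ let $w(Z)$ be the total weight of the hyperedges inside $Z$. Let $d_Z(x)$ be the weight of those among them that contain $x$.

\begin{lemma}\label{peel}
Let $a\ge1$ be an integer and $\lambda>0$. Suppose that $d_Y(x)\ge\lambda$ for all $x\in Y$, that $|Y|\ge2aq$, and that $2^a\lambda|Y|>2k\,w(Y)$. Then there are at least $q/(5k)$ non-empty sets $Z\subseteq Y$, with sizes pairwise incongruent modulo $q$, such that
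\[
w(Y)-w(Z)\le2^{a+2}\lambda q\quad\text{and}\quad d_Z(x)\ge(2k)^{-a}d_Y(x)\ \text{ for all }x\in Z.
\]
\end{lemma}

\begin{proof}
Put $Y_0=Y$ and $\lambda_i=2^i\lambda$. Attempt $i$, where $0\le i<a$, starts with a set $Y_i$ of minimum degree at least $\lambda_i$. It deletes vertices one at a time; let $Z$ be the current set. If some $x$ has $d_Z(x)<d_{Y_i}(x)/(2k)$, we make a \emph{forced} deletion of $x$. Otherwise, if some $x$ has $d_Z(x)<2\lambda_i$, we make an \emph{optional} deletion of $x$. The attempt succeeds once $q$ vertices have been deleted. If it gets stuck earlier, we put $Y_{i+1}=Z$.

If all $a$ attempts got stuck, then $Y_a$ would have at least $|Y|/2$ vertices and minimum degree at least $2^a\lambda$. This contradicts $2^a\lambda|Y|>2k\,w(Y)$. So some attempt succeeds.

Consider any moment of attempt $i$. Let $v$ be the number of optional deletions so far, and let $\Sigma$ be the sum of $d_{Y_i}(x)$ over the forced deletions. Then
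\[
\Sigma/k\le w(Y_i)-w(Z)\le2\lambda_iv+\Sigma/(2k).
\]
Hence $\Sigma\le4k\lambda_iv$. So there were at most $4kv$ forced deletions, and $w(Y_i)-w(Z)\le4\lambda_iq$. In particular, the successful attempt makes at least $q/(4k+1)$ optional deletions. The sets $Z$ just before these deletions have the required properties, since each attempt loses a factor of at most $2k$ in their degrees.
\end{proof}

Fix disjoint vertex sets $V_1,\dots,V_h$ of size $\lfloor n/(2h)\rfloor$ in $K_n$. A \emph{frame} is a tuple $c\in V_1\times\dots\times V_h$. Its projection to the coordinates in $S$ is $c_S$, and for $f\in E(H)$ we regard $c_f$ as an edge of $K_n$. For a family $\cC$ of frames put $\cC_S=\{c_S:c\in\cC\}$.

\begin{defn}
A family $\cC$ is \emph{$(\sigma,K)$-bounded} if, for all $S\subseteq S'\subseteq V$, every member of $\cC_S$ has at most $K\nu_\sigma(S')/\nu_\sigma(S)$ extensions in $\cC_{S'}$. (Taking $S=\emptyset$ gives $|\cC_{S'}|\le K\nu_\sigma(S')$.) The offer game is in a \emph{$(\sigma,j,K)$-position} if the following hold.
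\begin{enumerate}[(P1)]
\item There is a $(\sigma,K)$-bounded family $\cC$ with $|\cC|\ge\nu_\sigma(V)/K$ such that, for all $c\in\cC$, the edge $c_f$ is in $G_A$ if $f\in\sigma$, and in the pool if $f\notin\sigma$.
\item There are at least $N_\sigma/(Kq)$ pairwise disjoint $j$-traps whose edges do not meet $V_1\cup\dots\cup V_h$.
\end{enumerate}
\end{defn}

\begin{lemma}[{\bf Inductive step}]\label{step}
For every $K\ge1$ there are $K'$ and $C$ such that the following holds for every $C$-admissible schedule. Let $|\sigma|\le k-2$ and $1\le j\le s^2$. From a $(\sigma,j,K)$-position, Enforcer can win, or reach a $(\tau,j,K')$-position with $|\tau|>|\sigma|$, or reach a $(\sigma,j-1,K')$-position.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition \ref{schedule}}]
By (S1), $n^2=N_\emptyset\ge Cq$, so $n$ is large. By Tur\'an's theorem we can greedily find $\Omega(n^2)$ edge-disjoint copies of $K_s$ outside $V_1\cup\dots\cup V_h$. With the family of all frames, the game therefore starts in an $(\emptyset,s^2,K)$-position for some $K=K(H)$.

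Apply Lemma~\ref{step} repeatedly. If $j$ reaches $0$, then Enforcer has won. So after at most $k+s^2$ applications he has won or reached a $(\sigma,j,K'')$-position with $|\sigma|=k-1$, where $K''$ depends only on $H$. Let $f$ be the edge missing from $\sigma$. By (P1) and (S2) we have $|\cC_f|\ge N_\sigma/(K'')^2\ge r$, provided that $C$ is large. Enforcer offers $r$ edges of $\cC_f$ and wins.
\end{proof}

\subsection{The inductive step}

\begin{proof}[\textbf{Proof of Lemma \ref{step}}]
Let $\cC$ be the family in (P1), and put $N=N_\sigma\ge Cq$. Let $D$ be the number of types, $R=10k$ and $\delta=1/(4KR^k)$. Put $\kappa_0=K$, $W_0=1$ and $\eta_0=\delta/(4DkK)$. Fix an integer $a$, and then $\eps\in(0,1)$, such that
\[
2^a\eta_0\delta>2kK(K+1),\qquad 2^{a+5}R\eta_0\eps\le\delta,\qquad 4KR\eps\le1 .
\]
Put $\xi=(2k)^{-a}/D$, and for $0\le i<k$ define recursively
\[
\eta_i=\frac{\delta}{4Dk\kappa_i},\qquad
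\frac{W_{i+1}}{W_i}=\max\Big\{\frac2{\eps\xi\eta_i},\frac{8D}\delta\Big\},\qquad
\kappa_{i+1}=\kappa_i+\frac{4\cdot3^hDW_i\kappa_i^2}{\delta}.
\]
We take $C$ large in terms of all these constants. Let $T=\lceil\eps N/q\rceil\le2\eps N/q$.

\smallskip\noindent\textbf{Preparation.}
Colour the edges $c_f$, with $c\in\cC$ and $f\notin\sigma$, independently and uniformly with $R$ colours. Since $\nu_\sigma(f)\ge C$, every frame shares a coloured edge with at most $kK^2|\cC|/C$ frames. By Chebyshev's inequality, there is a colouring in which every colour has at least $R^{-k}|\cC|/2$ monochromatic frames. We fix such a colouring, and declare the monochromatic frames \emph{live} and of type $\sigma$.

At any later time, a live frame $c$ has a type $\tau$ that begins with $\sigma$. We call $i=|\tau|-|\sigma|$ the \emph{depth} of $\tau$. The edges $c_f$ with $f\in\tau$ belong to $G_A$. The other edges $c_f$ are in the pool, and we call them \emph{open}. The \emph{weight} of $c$ is $W_i/\nu_\tau(V)$. Initially the total weight is at most $K$, and every colour has weight at least $2\delta$.

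A live frame may be \emph{discarded}, or \emph{promoted} from a type $\tau$ to a type $\tau f$. In both cases its old weight is added to the \emph{loss}. In the second case its new weight is added to the \emph{gain}. Let $\cE^\tau$ be the family of frames that have had type $\tau$ at some time so far.

For an open edge $x=c_f$, let $d(x)$ be the total weight of the live frames in which $x$ is open, and put
\[
\theta(x)=\sum_{\tau:\ f\notin\tau,\ x\in\cE^\tau_f}\frac{\eta_i}{\nu_\tau(f)},
\]
where $i$ is the depth of $\tau$. The term with $\tau=\sigma$ shows that $\theta(x)\ge\eta_0/N$.

Finally, let $\tau$ have depth $i$ and let $\tau f$ be a type. Call $y\in\cE^{\tau f}_S$ \emph{saturated for $\tau f$} if, for some $S'\supseteq S$, it has more than
\[
(\kappa_{i+1}-\kappa_i)\,\nu_{\tau f}(S')/\nu_{\tau f}(S)
\]
extensions in $\cE^{\tau f}_{S'}$.

\smallskip\noindent\textbf{The strategy.}
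Enforcer plays until the gain reaches $1$ or $T$ rounds have passed. Each round has four steps.

\emph{Step 1.} For every type $\tau$, he discards the live frames of type $\tau$ that have a projection saturated for some $\tau f$.

\emph{Step 2.} While some open edge $x$ has $d(x)<\theta(x)$, he discards all live frames in which $x$ is open.

\emph{Step 3.} For each colour $t$, let $Y_t$ be the set of open edges of that colour. The live frames of colour $t$ define a weighted hypergraph on $Y_t$. He applies Lemma~\ref{peel} to it with $\lambda=\eta_0/N$. By Fact~\ref{kneser} he can choose one of the resulting sets $Z_t$ for every $t$, so that these sets and the traps together have $r+u$ edges modulo $q$, where $0\le u<R$. He removes the spare edge from $u$ untouched traps and offers the rest. Here a trap is \emph{untouched} if it has neither lost an edge nor received a pick since this procedure began. He discards all frames with an open edge outside the offer.

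\emph{Step 4.} Avoider picks an edge $x$. If $x$ lies in a trap, Enforcer removes $x$ and the spare edge from that trap, which lowers its index by one. Otherwise $x=c_f$ is open. Among the live frames in which $x$ is open, he takes those of the type $\tau$ that carries the most weight. If $|\tau|=k-1$, he has won. If not, he promotes these frames to $\tau f$ and discards the other frames in which $x$ is open.

\begin{claim}
Enforcer can follow this strategy. At all times the loss is at most $\delta$, and $\cE^\tau$ is $(\tau,\kappa_i)$-bounded for every $\tau$ of depth $i$. Every promotion step gains at least $2/T$.
\end{claim}

\begin{proof}
We argue by induction on the steps, using the assertions for all earlier times.

\emph{Feasibility.} Before Step 3 the total weight is at most $K+1$, and in every colour the live frames of type $\sigma$ weigh at least $\delta$. Choose $f\notin\sigma$ with $\nu_\sigma(f)=N$. The frames of type $\sigma$ with a given edge $c_f$ weigh at most $K/N$, so $|Y_t|\ge\delta N/K\ge2aq$. By Step 2 and the choice of $a$, Lemma~\ref{peel} applies. At most $RT\le N/(2Kq)$ traps are ever touched, so at least $N/(2Kq)\ge R$ remain untouched.

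\emph{Gains.} Consider a promotion from $\tau$, of depth $i$, to $\tau f$, and write $p=p_{\tau f}$. Let $w$ be the old weight of the promoted frames, and let $g=wW_{i+1}/(W_ip)$ be their new weight. By Steps 2 and 3, and the boundedness of $\cE^\tau$,
\[
\xi\eta_i/\nu_\tau(f)\le d(x)/D\le w\le W_i\kappa_i/\nu_\tau(f).
\]
Together with (S1), this gives
\[
\frac2T\le\frac{2}{\eps p\,\nu_\tau(f)}\le g\le\frac{\kappa_iW_{i+1}}{C}\le1 .
\]
So the gain never exceeds $2$, and there are at most $p\nu_\tau(f)$ promotion steps from $\tau$ to $\tau f$. The frames promoted in one step share the edge $x$, so they have at most $\kappa_i\nu_\tau(S'\cup f)/\nu_\tau(f)$ projections to $S'$. Also $\cE^{\tau f}\subseteq\cE^\tau$. By \eqref{rec} we get
\begin{equation}\label{proj}
|\cE^{\tau f}_{S'}|\le\kappa_i\min\{\nu_\tau(S'),p\nu_\tau(S'\cup f)\}=\kappa_i\nu_{\tau f}(S').
\end{equation}

\emph{Boundedness.} Let $S\subseteq S'$. One promotion step gives an $S$-tuple at most
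\[
\kappa_i\min\Big\{\frac{\nu_\tau(S')}{\nu_\tau(S)},\frac{\nu_\tau(S'\cup f)}{\nu_\tau(S\cup f)}\Big\}\le\kappa_i\frac{\nu_{\tau f}(S')}{\nu_{\tau f}(S)}
\]
new extensions in $\cE^{\tau f}_{S'}$; the inequality follows from \eqref{rec}. By Step 1, saturated tuples receive no new extensions. Hence $\cE^{\tau f}$ stays $(\tau f,\kappa_{i+1})$-bounded.

\emph{Losses.} We show that each of the four steps loses at most $\delta/4$ over all rounds. For Step 1, fix $\tau f$ and $S\subseteq S'$. By \eqref{proj}, at most $\kappa_i\nu_\tau(S)/(\kappa_{i+1}-\kappa_i)$ tuples become saturated because of this pair of sets. Each of them causes a loss of at most $W_i\kappa_i/\nu_\tau(S)$. There are at most $3^hD$ choices of $\tau f$, $S$ and $S'$, so the bound follows from the definition of $\kappa_{i+1}$.

In Step 2 every edge is treated at most once, and $\theta$ never decreases. The loss is therefore at most $\sum_x\theta(x)\le Dk\max_i\eta_i\kappa_i=\delta/4$. Step 3 loses at most $TR\,2^{a+2}\eta_0q/N\le\delta/4$. In Step 4 a promotion with gain $g$ loses $d(x)\le Dw\le\delta g/8$, and the total gain is at most $2$.
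\end{proof}

Suppose that Enforcer has not won when he stops. If the gain has reached $1$, then the live frames of positive depth weigh at least $1-\delta\ge1/2$. So some type $\tau$, of depth $i\ge1$, has at least $\nu_\tau(V)/(2DW_i)$ live frames. They form a $(\tau,\kappa_i)$-bounded family. Together with the $N/(2Kq)\ge N_\tau/(2Kq)$ untouched traps, they give a $(\tau,j,K')$-position.

Otherwise $T$ rounds were played, and fewer than $T/2$ of them had a promotion. So Avoider picked an edge of a trap more than $T/2$ times. No trap received more than $j$ picks, so at least $T/(2j)\ge\eps N/(2s^2q)$ traps have become $(j-1)$-traps. The live frames of type $\sigma$ still weigh at least $\delta$. This is a $(\sigma,j-1,K')$-position.
\end{proof}

\subsection{The monotone game}

\begin{proof}[\textbf{Proof of Theorem \ref{monotone}}]
The upper bound was proved together with Theorem~\ref{winner}(i). For the lower bound we reset the parameters to $q=5k(b+1)$ and $r=1$. Suppose that $Cq\le n^{1/\rho}$, where $\rho=m^+(H)$ and $C$ is large. By \eqref{ratio}, the construction in Section~\ref{nestedproof} gives a $C$-admissible schedule. Here $\phi(S)\ge C$ for all $S\ne V$ containing an edge. So \eqref{mu} shows that $\nu_\sigma(f)\ge Cq$ whenever $|\sigma|\le k-2$ and $f\notin\sigma$.

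After each move of Avoider, Enforcer continues a simulation of the strategy of Lemma~\ref{step}, with Step 3 modified as follows. If an open edge or an edge of a trap already belongs to Avoider in the real game, he skips Step 3 and treats this edge as her pick. Otherwise all these edges are free, and he lets each $Z_t$ be the smallest set given by Lemma~\ref{peel}. Then $|Y_t\setminus Z_t|\ge q/(5k)-1=b$. He offers the sets $Z_t$ and the traps, ignoring congruences, and really claims all other free edges. Avoider must claim an offered edge, and he treats one such edge as her pick. The analysis above is unchanged.

If Enforcer does not win along the way, then some application of Lemma~\ref{step}, starting from a type $\sigma$, produces a frame of a type of length $k-1$. It is then his turn. If the open edge of this frame is Avoider's, he has won. If it is free and at least $b$ other edges are free, he claims all the others and wins. In the remaining case at most $b$ edges are free. The live frames of type $\sigma$ that contain a free edge then weigh at most $bK/(Cq)<\delta$. So all edges of some live frame of type $\sigma$ belong to Avoider.
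\end{proof}

\section{Concluding remarks and open problems}\label{conclusion}

Taking $\rho=m(H)$ and using $r\le q$ in Theorem~\ref{winner}(ii) gives $\fl_H(n)=\Omega(n^{1/m(H)})$. With the upper bound of \cite{BBGT}, this shows that the right-hand side of \eqref{conjB} is always $\Theta(n^{1/m^-(H)})$. Thus Theorem~\ref{main} proves the upper bound in \eqref{conjB} for all graphs. For nested and unicyclic graphs it proves the lower bound in the strongest form that Theorem~\ref{exceptional} allows in general.

Two questions remain. First, we have not determined how small $\fu_H(n)$ can be for exceptional $n$. For nested graphs, Theorem~\ref{winner} turns this into a question about the remainders of $\binom n2$.

\begin{conj}
If $H$ is nested, then $\fu_H(n)=n^{1/m^-(H)-o(1)}$ for all $n$.
\end{conj}

By \eqref{identity}, this would follow if for every $\eps>0$ and all large $n$, the interval $[n-n^\eps,n-2]$ contained an integer with no prime factor above $n^\eps$.

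Second, for graphs that are neither nested nor unicyclic, our bounds $n^{1/m^+(H)}$ and $n^{1/m^-(H)}$ do not meet. By Theorem~\ref{tree} the second is not always the truth, and we do not know the right exponent even for all trees.

\appendix
\section{Number theoretic tools: Proofs}

Besides the prime number theorem and Mertens' estimates, we use two results. The first is the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}. The second is a consequence of the theorem of Matom\"aki and Radziwi\l\l\ \cite[Theorem 1]{MR}.

\begin{enumerate}
\item[(FL)] For all $\kappa,\eps>0$ there is $s$ with the following property. Let $z\ge2$. From an interval of at least $z^s$ integers, delete $\rho_p\le\min\{\kappa,p-1\}$ residue classes modulo each prime $p\le z$. Then the proportion that remains is $(1\pm\eps)\prod_{p\le z}(1-\rho_p/p)$.
\item[(MR)] For every $\eps>0$, every sufficiently large fixed $J$ and all large $x$, the following holds for every multiplicative $f:\mathbb N\to[-1,1]$. For all but $\eps x$ integers $n\in[x,2x]$, the means of $f$ over $[n,n+J]$ and over $[x,2x]$ differ by at most $\eps$.
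\end{enumerate}

For earlier work on divisors of polynomial values in a given interval, see \cite{Ten,FQ}. We begin with a random model for the small prime factors of $(n-j)(n+j-1)$. For $3\le w<z$, let $U$ be a product of primes in $(w,z]$, in which each $p$ occurs independently with probability $2/p$. Put $I(U)=\{\lfloor\log d\rfloor:d\mid U\}$. The next lemma is a second moment argument in the manner of Maier and Tenenbaum \cite{MT}.

\begin{lemma}\label{model}
For every $\eps>0$ there are $A,\delta>0$ such that the following holds for every $w\ge3$ and all $z$ large in terms of $w$. With probability at least $1-\eps$, we have $U\le z^A$ and $|I(U)|\ge\delta\log z$.
\end{lemma}

\begin{proof}
Since $\mathbb E\log U=O(\log z)$, Markov's inequality gives $A$ with $\Pr(U>z^A)\le\eps/3$.

Put $z_i=z^{\exp(-i)}$, and let $\ell$ be the largest integer with $z_\ell\ge w$. For $0\le i\le\ell$, the number $\omega_i$ of prime factors of $U$ above $z_i$ has mean $2i+O(1)$. By Chernoff's bound there is $B=B(\eps)$ such that the event
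\[
\mathcal T=\{\omega_i\ge3i/2-B\text{ for all }0\le i\le\ell\}
\]
has probability at least $1-\eps/3$.

Given $U$, let $d$ and $d'$ be independent uniformly random divisors of $U$. Different primes behave independently, and $p$ divides exactly one of $d,d'$ with probability $1/p$; in this case we say that $d$ and $d'$ \emph{differ} at $p$. We claim that
\begin{equation}\label{collision}
\Pr(\mathcal T\text{ and }|\log(d/d')|\le1)=O(2^B/\log z),
\end{equation}
with an absolute implicit constant.

Let $X_i$ be the event that $\omega_i\ge3i/2-B$ and that $d,d'$ differ at no prime above $z_i$. Then $\Pr(X_i)\le2^{B-3i/2}$. Since $2^{3/2}>\mathrm e$, we have $\Pr(X_\ell)=o(1/\log z)$.

For $i<\ell$, let $\Delta$ be the contribution to $\log(d/d')$ of the primes up to $z_i$. Let $X_i'$ be the event that $|\Delta|\le1$ and that $d,d'$ differ at some $p\in(z_{i+1},z_i]$. It is independent of $X_i$. Let $\Delta_p$ be $\Delta$ without the contribution of $p$. Independently of $\Delta_p$, we have $\Delta=\Delta_p$ with probability at least $1/2$. Hence
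\[
\Pr(X_i')\le\sum_{z_{i+1}<p\le z_i}\frac1p\Pr\big(\big||\Delta_p|-\log p\big|\le1\big)
\le2\,\mathbb E\sum_{\substack{p>z_{i+1}\\ ||\Delta|-\log p|\le1}}\frac1p=O\Big(\frac{\mathrm e^i}{\log z}\Big).
\]
The event in \eqref{collision} is contained in $X_\ell\cup\bigcup_{i<\ell}(X_i\cap X'_i)$. Summing a geometric series proves \eqref{collision}.

Given $U$, the probability that $\lfloor\log d\rfloor=\lfloor\log d'\rfloor$ is at least $1/|I(U)|$. So \eqref{collision} yields $\Pr(\mathcal T\text{ and }|I(U)|<\delta\log z)=O(2^B\delta)$. This is at most $\eps/3$ for small $\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{smallrem}}]
Put $\beta=\min\{\alpha,2-\alpha\}\in(0,1)$. Let $y=c_1x^\beta$, where $c_1>0$ is fixed and $x$ is large. Call $j$ \emph{good} for $n$ if $(n-j)(n+j-1)$ has an odd divisor in $[y,\mathrm e^2y]$. We first find $J$, independent of $c_1$, such that all but $9\eps x$ integers $n\in(x,2x]$ have a good $j\in\{2,\dots,J\}$.

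Take $A$ and $\delta$ from Lemma~\ref{model}. Call a possible value of $U$ \emph{rich} if it satisfies the conclusion of that lemma. Put $\delta'=\delta/(3(A+4)\log(A+4))$, and choose $M$ with $(1-\delta')^M\le\eps$. Let $z=x^\eta$, where $\eta$ is small in terms of $\beta,\eps,A$ and $M$. Let $\cP$ be the set of primes in $(yz^{-A-3},yz^{-A-2}]$, and let $\cQ$ be the set of primes in $(z,z^{A+4}]$. These sets are disjoint.

A \emph{tuple} is a sequence $(P,p_1,\dots,p_M)\in\cP\times\cQ^M$ of distinct primes. Its product $Q$ satisfies $Qz^A\le x^{(1+\beta)/2}$. Let $\Gamma$ be the sum of $1/Q$ over all tuples. By Mertens' estimates, $\Gamma$ tends to a positive constant independent of $c_1$. Let $g(m)$ be the number of tuples with $Q\mid m$. For fixed $j$ we have
\begin{equation}\label{mean}
\sum_{x<n\le2x}g(n-j)=(1+o(1))\Gamma x.
\end{equation}

For $m\le3x$, the value $g(m)$ is determined by the numbers $\omega_{\cP}(m)$ and $\omega_{\cQ}(m)$ of prime factors of $m$ in $\cP$ and $\cQ$. Both are at most $2/\eta$. By interpolation, on this range $g$ is a linear combination of the multiplicative functions $a^{-\omega_{\cP}}b^{-\omega_{\cQ}}$, with integers $1\le a,b\le2/\eta+1$ and coefficients independent of $x$. So (MR) provides $J$ such that
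\begin{equation}\label{short-interval}
\sum_{j=2}^Jg(n-j)\ge J\Gamma/2\quad\text{for all but $\eps x$ integers }n\in(x,2x].
\end{equation}

Now put $w=2J$ and fix $2\le j\le J$. Let $u_j(n)$ be the product of the primes in $(w,z]$ that divide $(n-j)(n+j-1)$. Modulo each prime in $(w,z]$ this polynomial has exactly two roots. Fix a tuple and a rich $u$. Split the integers with $Q\mid n-j$ and $u\mid u_j(n)$ into progressions modulo $Qu$, and apply (FL) to each of them. This gives
\begin{equation}\label{sieve}
\#\{n\in(x,2x]:Q\mid n-j,\ u_j(n)=u\}\ge(1-\eps-o(1))\frac xQ\Pr(U=u).
\end{equation}

Say that a tuple \emph{fits} $u$ if, for some $t$ and some $i\in I(u)$,
\[
0\le\log p_t-\big(\log(y/P)-i\big)<1.
\]
In that case $Pp_td\in[y,\mathrm e^2y]$ for some $d\mid u$, so $j$ is good for every $n$ counted in \eqref{sieve}. For fixed $P$, the condition describes at least $\delta\log z$ disjoint intervals for $p_t$, all inside $(z,z^{A+4}]$. By the prime number theorem, they carry at least a $\delta'$-fraction of $\sum_{p\in\cQ}1/p$. Repeated primes contribute $o(1)$, so the tuples that fit $u$ contribute at least $(1-\eps-o(1))\Gamma$ to $\Gamma$.

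Sum \eqref{sieve} over the rich $u$ and the tuples that fit them. We find that the $n$ for which $j$ is good contribute at least $((1-\eps)^3-o(1))\Gamma x$ to \eqref{mean}. The other $n$ therefore contribute at most $4\eps\Gamma x$. Summing over $j$ and using \eqref{short-interval}, we see that at most $9\eps x$ integers have no good $j$.

It remains to choose $q$. Let $j$ be good for $n$, with divisor $d$. If $\alpha<1$, we take $c_1=c/\mathrm e^2$ and $q=d$. If $\alpha>1$, we take $c_1=5/c$ and let $q$ be the odd part of $(n-j)(n+j-1)/d$. Here we fix $t$ with $(2J+1)2^{-t}<\eps$, and exclude the at most $\eps x$ integers $n$ with $2^t\mid n+i$ for some $|i|\le J$. In both cases $cn^\alpha/K\le q\le cn^\alpha$ for some $K\ge J^2$ independent of $c$, and $r(n,q)=\binom j2$ by \eqref{identity}. The exceptional set has upper density at most $10\eps$. Replacing $\eps$ by $\eps/10$ completes the proof.
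\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{bigrem}}]
Implicit constants may depend on $\alpha$ and $K$. Put $\beta=\min\{\alpha,2-\alpha\}$ and $F_t(n)=n^2-n-2t$ for $1\le t\le K$. Each $F_t$ has non-zero discriminant, so it has $O(1)$ roots modulo every prime power. Call $n\in(x,2x]$ \emph{bad} if $r(n,q)\le K$ for some $q\in[n^\alpha/K,Kn^\alpha]$. In that case $q$ divides some $F_t(n)$. So $F_t(n)$ has a divisor of size $\Theta(x^\beta)$, namely $q$ or its cofactor.

Let $z=x^\eta$, where $\eta=\eta(\alpha,K)$ is small. Let $w=z^\theta$, where the small constant $\theta>0$ is chosen last. Let $\cS$ be the set of $n\in(x,2x]$ such that no prime in $(w,z]$ divides any $F_t(n)$. By (FL) we have $|\cS|=\Omega(\theta^{2K}x)$. Also by (FL), if $d\le x^{(1+\beta)/2}$ has no prime factor in $(w,z]$, then
\begin{equation}\label{classes}
\text{every residue class modulo $d$ contains at most $4|\cS|/d$ members of $\cS$.}
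\end{equation}

Let $s_t(n)$ be the largest divisor of $F_t(n)$ composed of primes up to $w$. Remove from $\cS$ the $O(wx/z)=o(x)$ integers for which some $s_t(n)$ is divisible by a prime power exceeding $z$. By \eqref{classes}, the sum of $\log s_t(n)$ over the remaining $n$ is
\[
O\Big(|\cS|\sum_{p\le w}\sum_{l\ge1}\frac{\log p}{p^l}\Big)=O(|\cS|\log w).
\]
So there is $A$, independent of $\theta$, such that at least half of the members of $\cS$ satisfy $s_t(n)\le w^A$ for all $t$.

If such an $n$ is bad, then some $F_t(n)$ has a divisor $d\in[x^\beta w^{-A-1},x^\beta w]$ with no prime factor up to $z$. This $d$ has at most $1/\eta$ prime factors, so $F_t$ has $O(1)$ roots modulo $d$. By (FL) and partial summation, the sum of $1/d$ over all such $d$ is $O(\log w/\log z)=O(\theta)$. Hence \eqref{classes} shows that only $O(\theta|\cS|)$ of these $n$ are bad. For small $\theta$, at least $|\cS|/4$ integers in $(x,2x]$ are therefore not bad. This holds for all large $x$, and the lemma follows.
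\end{proof}

\end{document}
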